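\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Invariant measures come from amenable leaves]
{Invariant measures of hyperbolic tilings come from amenable leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B51; Secondary 37B52, 37A15, 57R30.}

\begin{abstract}
We prove that every ergodic invariant measure on a subshift of finite type
over a hyperbolic surface group is the limit of a F{\o}lner sequence in a
single orbit, and that a finite set of hyperbolic polygons admits an
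invariant measure if and only if it tiles an amenable complete surface.
\end{abstract}

\maketitle

\section{Introduction}

Two problems about the origin of invariant measures lie behind this work.
\begin{list}{}{\leftmargin=18pt}
\item[(1)] L.~Bowen showed in~\cite{Bowen1} that an invariant measure on a
subshift of finite type over a free group is a limit of periodic measures,
and raised the corresponding closing problem for surface groups. For tilings
of the hyperbolic plane $\H$, periodicity is too much to ask: by
\cite[Theorem~7.1]{Bowen2}, there is a set of tiles which has an invariant
measure and tiles no closed surface. We will see that a closing lemma does
hold, for subshifts and for tilings, once closed surfaces are replaced by
amenable ones. We make no claim about finite orbits.
\medskip

\item[(2)] According to J.~Plante~\cite{Plante}, and S.~Goodman and
J.~Plante~\cite{GP}, a sequence of sets with small boundary in the leaves of a
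foliation produces a transverse invariant measure. The converse problem asks
which invariant measures arise from such \emph{averaging sequences}. None
does for a free action of a nonamenable group. We will show that local rules
on $\H$ change the answer completely: all ergodic measures do.
\end{list}
\medskip

Let $\Gamma$ be the fundamental group of a closed orientable surface of genus
at least two, and let $X$ be a \emph{subshift of finite type} over $\Gamma$,
that is, the set of colourings of $\Gamma$ by finitely many colours which
avoid finitely many patterns. Theorem~\ref{thm:closing} states that, for every
ergodic invariant probability measure $\mu$ on $X$, some orbit contains a
F{\o}lner sequence which equidistributes towards $\mu$. As a consequence
(Theorem~\ref{thm:equiv}), the following conditions are equivalent:
\begin{list}{}{\leftmargin=22pt}
\item[(i)] $X$ carries an invariant probability measure,
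\item[(ii)] $X$ is \emph{balanced}: there are no locally constant functions
$f_s$, indexed by the generators of $\Gamma$, with
$\sum_s (f_s(x\cdot s)-f_s(x))>0$ for all $x\in X$,
\item[(iii)] some configuration of $X$ has a co-amenable stabilizer.
\end{list}
The failure of (ii) is the counting obstruction behind the tilings of
R.~Penrose~\cite{Penrose}, and J.~Block and S.~Weinberger~\cite{BW} (see
also~\cite{BR}). It is therefore the only obstruction to (iii). Since a
co-amenable subgroup of $\Gamma$ is not amenable, this obstruction is present
whenever all stabilizers are cyclic, and in particular in any strongly
aperiodic system, such as those of~\cite{CGS} and~\cite{GS}. Tilings by
polygons are treated in Appendix~A.
\medskip

The main step is Theorem~\ref{thm:gluing}, which provides a set of positive
measure in which any two configurations can be glued along a band. In a group
with several ends one cuts and pastes along a finite set, as in~\cite{Cohen}.
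Here the cut is infinite, and the two configurations need not agree along any
infinite path. We push the defect to infinity while letting it branch, and
fill the wedges between branches with other configurations. This takes place
on a planar tree and occupies Sections~\ref{Swords}--\ref{Sgluing}. The way
we bound successive deletions by counting edges is familiar from invariant
percolation~\cite{BLPS}. In Section~\ref{Sleaf}, we use gluing to complete
the finite models of~\cite{Bowen1}, and we pass from free subgroups to
$\Gamma$ through an infinite cyclic cover, as in~\cite{BTD}.

\section{Counting words on a tree} \label{Swords}

Until the end of Section~\ref{Sgluing}, $F$ is a nonabelian free group of
finite rank whose Cayley tree $T$, of valence $b+1$, is properly embedded in
the plane. We assume that the action of $F$ on $T$ extends to an
orientation-preserving action on the plane. The group $F$ acts on the right on
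a compact metrizable space $X$, preserving a probability measure $\mu$. We fix
a continuous map from $X$ to a finite set of \emph{labels}. The label of $x$
at a vertex $f\in F$ is the label of $x\cdot f$. All sets are Borel.

An \emph{arrow} of length $k$ is a pair $(x,\alpha)$, where $x\in X$ and
$\alpha\in F$ has length $k$. It starts at $x$ and ends at $x\cdot\alpha$, and
its \emph{reverse} is $(x\cdot\alpha,\alpha^{-1})$. Its \emph{word} consists
of $\alpha$ and the labels of $x$ along the path from $1$ to $\alpha$. An
\emph{$s$-walk} is a sequence of $s$ arrows, each starting at the end of the
previous one; cancellations are allowed. Walks with prescribed lengths carry
a probability measure $m$, the product of $\mu$ and uniform measures on
spheres. As $\mu$ is invariant, $m$ is preserved by reversal and by passing to
subwalks or subarrows. The \emph{proportion} of a set of walks from a given
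point is its uniform measure.

We write $[w_1,\dots,w_s]$ for the set of walks with words $w_1,\dots,w_s$,
and call
\[
  \omega(w_1,\dots,w_s)=m[w_1]\cdots m[w_s]
\]
the \emph{weight} of this tuple. The weight of a set of tuples is the sum of
their weights.

Let $\nu(k,\kappa)$ be the least cardinality of a set of words of length $k$
with weight at least $e^{-\kappa k}$, and put
\[
  h=\sup_{\kappa>0}\,\liminf_{k\to\infty}\frac1k\log\nu(k,\kappa)<\infty .
\]

\begin{proposition} \label{prop:simple}
There is an infinite set of even integers $n$, and for each of them a family
of words, called \emph{simple}, closed under reversal and subwords, such that
the following holds for every constant $C$.
\begin{list}{}{\leftmargin=18pt}
\item[(a)] For $k\leq Cn$, the simple words of length $k$ number at most
$e^{hk+o(n)}$ and have total weight $e^{-o(n)}$.
\item[(b)] Consider $s$-walks, $s\leq 6$, whose lengths lie in $[n,Cn]$ and
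add up to $k$. For each $\varepsilon>0$ there is $\kappa>0$ such that, for
large $n$, any $e^{hk-\varepsilon n}$ tuples of words are carried by a set of
walks of measure at most $e^{-\kappa n}$.
\item[(c)] Given $\delta=e^{-o(n)}$, there is $K=e^{o(n)}$ such that those of
these walks whose words are simple and satisfy
$m[w_1,\dots,w_s]>K\omega(w_1,\dots,w_s)$ have measure at most $\delta$.
\end{list}
\end{proposition}

\begin{proof}
For each $j$, choose $r\geq j$ and a set $S$ of at most $2e^{(h+1/j)r}$ words
of length $r$, closed under reversal, with weight $q\geq e^{-r/j}$. Put
$n=2jr$, and let $t=o(r)$ be the least integer with $b^{-t}\leq q/8$. A word
is simple if it is a concatenation of subwords of elements of $S$, all but the
first and last having length at least $r-2t$. There are at most $k/(r-2t)+2$
pieces and $(r+1)^2|S|$ choices for each. This gives the upper bound in (a).

Among the arrows with word in $S$, delete repeatedly all those starting or
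ending at a point from which a proportion less than $q/4$ remains. We lose
measure at most $q/2$. From any remaining arrow we can continue along a
proportion at least $q/8$ of arrows which remain and cancel fewer than $t$
letters. Walks of this kind with $\lceil k/(r-2t)\rceil=O(j)$ steps have
measure $e^{-o(n)}$, and their reduced words are simple. Given its length, the
reduced product of a random walk is uniform on a sphere and independent of the
starting point. This completes (a).

For (b), fix $\varepsilon'>0$ small compared with $\varepsilon$. Outside a set
of exponentially small measure, no two consecutive arrows cancel
$\varepsilon'n$ letters. The tuple then determines a reduced word of length at
least $k-12\varepsilon'n$, and the definition of $h$ applies.

By (b), the tuples with $m[w_1,\dots,w_s]>e^{-hk+\varepsilon n}$ account for
measure at most $\delta/2$ when $n$ is large. By (a), after discarding measure
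$\delta/2$ more, each simple word $w_i$ of length $k_i$ has weight at least
$e^{-hk_i-o(n)}$. So $K=e^{2\varepsilon n}$ works for large $n$, for every
$\varepsilon>0$, which proves (c).
\end{proof}

From now on, $n$ is a sufficiently large integer from this set, and
\[
  \eta=b^{-n/2},\qquad \zeta=\eta^{1/2},\qquad \lambda=\eta^{1/8}.
\]

\section{A regular family of arrows} \label{Sarrows}

Consider arrows of length $L\geq 6n$. For $n/2\leq j\leq n$, a \emph{window}
of depth $j$ is the set of arrows with a given starting point and given first
$j$ letters. Windows of depth $n/2$ are \emph{sectors}, and windows of depth
$n$ are \emph{cells}. A sector contains $\eta^{-1}$ cells, which are linearly
ordered by the planar embedding. Densities in a window refer to its uniform
measure. There are at most $n$ depths, so
\begin{equation} \label{eq:markov}
  m\bigl(\text{union of the windows where $E$ has density}\geq t\bigr)
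  \leq n\,m(E)/t .
\end{equation}

The \emph{truncation} of a word is obtained by removing its last $n$ letters.
Given a set $E$ of arrows, a word $v$ of length $L-n$ is \emph{light} for $E$
if the arrows of $E$ with truncation $v$ have measure at most
$\lambda\omega(v)$. Let $c(E)$ be the measure of the union of the cells
meeting $E$, and $w(E)$ the weight of the set of its words. Given $\rho>0$, we
say that $E$ is \emph{sticky} if every truncation is light for $E$ and
\[
  m(E)>\rho^{100}\bigl(c(E)+w(E)\bigr).
\]
Membership of such a set can roughly be read from the cell and from the word,
but not from the truncation. An entropy count shows that this cannot be
typical at all lengths.

\begin{proposition} \label{prop:sticky}
There are a constant $C$ and $p=e^{-o(n)}$, with $p\leq 1/n$, having the
following property. For every $\rho=e^{-o(n)}$ and large $n$, there are a
multiple $L$ of $n$ in $[6n,Cn]$ and a set $\cP_0$ of simple arrows of length
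$L$, closed under reversal, which has measure at least $p$ and contains no
sticky set.
\end{proposition}

\begin{proof}
Fix an integer $s>32h$, and put $M=2s$ and $C=2M+4$. Let $p_0$ be the measure
of the simple arrows of length $Cn$, and $p=\min(p_0/2M^2,1/n)$. For each $L$,
choose a maximal disjoint family of sticky sets, necessarily countable. Take
for $\cP_0$ the simple arrows which lie outside these sets together with their
reverses. Suppose that $m(\cP_0)<p$ for all $L$, for infinitely many $n$.

An arrow of length $Cn$ has $M^2$ segments $[in,(C-j)n]$ with $0\leq i,j<M$.
On a set of simple arrows of measure at least $p_0/2$, each of them belongs to
a chosen sticky set in one of its two orientations. Then $s$ of these oriented
segments have the same origin. Hence there are multiples
$L_1<\dots<L_s=L$ of $n$, and a set $\Omega$ of simple arrows of length $L$
with $m(\Omega)=e^{-o(n)}$, whose initial segments of lengths $L_i$ all belong
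to chosen sticky sets.

Take a random arrow in $\Omega$. Let $c$ be its cell, $w_i$ the word of its
$i$-th initial segment, $v_i$ the truncation of $w_i$, and $W_i$ the sticky
set containing this segment. Under $m$, the mean number of chosen sets of
length $L_i$ which meet a cell, or use a word, is at most $\rho^{-100}$. By
Jensen's inequality,
\[
  H(W_i\mid c),\ H(W_i\mid w_i)\leq\log\bigl(\rho^{-100}/m(\Omega)\bigr)=o(n).
\]
Each value of $(W_i,v_i)$ has probability at most
$\lambda\omega(v_i)/m(\Omega)$. Since
$H(v_i)\leq\mathbb{E}(-\log\omega(v_i))$, we get
$H(W_i\mid v_i)\geq\log(1/\lambda)-o(n)$. Now $v_i$ determines
$w_1,\dots,w_{i-1}$, so the chain rule gives, for $W=(W_1,\dots,W_s)$,
\begin{equation} \label{eq:HW}
  H(W)\geq s\log(1/\lambda)-o(n)\geq sn/16-o(n).
\end{equation}

Take a second arrow, conditionally independent of the first and with the same
law given $(c,W)$, and let $w,w'$ be the two words. By
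Proposition~\ref{prop:simple}(a),
\[
  H(w,w')\leq H(w)+H(W\mid w)+H(w'\mid W)\leq 2hL-H(W)+o(n).
\]
The law of the pair has relative entropy at most
$2\log(1/m(\Omega))+H(W\mid c)=o(n)$ with respect to two independent arrows in
an $m$-random cell. Remove the first $n$ letters of both arrows and reverse
one of them. We obtain a $2$-walk whose law has relative entropy $o(n)$ with
respect to $m$. Such a law gives probability $o(1)$ to any set of measure at
most $e^{-\kappa n}$. By Proposition~\ref{prop:simple}(b), it follows that
$H(w,w')\geq 2h(L-n)-o(n)$. Thus $H(W)\leq 2hn+o(n)$, which
contradicts~\eqref{eq:HW}.
\end{proof}

Using Proposition~\ref{prop:simple}(c), fix $\rho=e^{-o(n)}$ with
$\rho\leq p^6$, such that $K=\rho^{-1}$ works for $\delta=p^6/2$ and for
$3$-walks with any of the possible lengths $L$. Then fix $L$ and $\cP_0$.
Arrows now have length $L$. We will often use that $\rho\leq n^{-6}$, while
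any positive power of $\eta$ is eventually smaller than any power of $\rho$.

An \emph{extension} of an arrow $(x,\alpha)$ is a $2$-walk which also starts
at $x$. Together they form a \emph{triple}, that is, a $3$-walk with its first
arrow reversed. The word of a triple is written $(w,u)$, where $u$ is the pair
of words of the extension. It is \emph{straight} if no two consecutive arrows
of this $3$-walk cancel $n/2$ letters. The \emph{far word} of a $3$-walk is
its tuple of words, with the first $n$ letters of the first word removed.

Suppose given a set $\cP$ of arrows, called \emph{alive}, and a set $N$ of
words of triples. A walk or triple is alive if its arrows are. Write
$N(w)=\{u:(w,u)\in N\}$. The \emph{$u$-cluster} is the set of alive arrows
whose word $w$ satisfies $u\in N(w)$. A cell is \emph{$t$-thick} for $u$ if the
$u$-cluster has density at least $t$ in each window containing this cell. An
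arrow of the cluster is \emph{$t$-thin} for $u$ if its cell is not $t$-thick.
A $t$-thick cell is \emph{extreme} if it is the first or last such cell of its
sector. For given $u$ and $t$, extreme cells have measure at most $2\eta$.

Two distinct windows are \emph{siblings} if they have the same depth $j$ and
lie in one window of depth $j-1$. The \emph{neighbours} of a cell are the
siblings of the windows containing it; there are at most $bn$ of them. By
looking at the smallest window containing two thick cells, we see that
\begin{equation} \label{eq:sides}
  \parbox{0.82\textwidth}{\itshape a $t$-thick cell which is not extreme has,
  on each side, a neighbour in which the cluster has density at least $t$.}
\end{equation}

\begin{proposition} \label{prop:regular}
There are a set $\cP\subset\cP_0$, closed under reversal, with
$m(\cP)\geq p/2$, and a set $N$ of straight words, such that:
\begin{list}{}{\leftmargin=26pt}
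\item[(P1)] For any set $\cZ$ of far words, the cells in which the alive
$3$-walks with far word in $\cZ$ have density at least $\rho^{100}$ have
measure at most $e^{o(n)}\omega(\cZ)^2$, uniformly in $\cZ$.
\item[(P2)] If some alive arrow starts at $x$, then a proportion at least
$p/10$ of the arrows from $x$ are alive.
\item[(P3)] For each alive arrow with word $w$, the alive extensions with word
outside $N(w)$ have proportion at most $p^3$.
\item[(P4)] For $(w,u)\in N$, the alive triples with word $(w,u)$ have measure
between $\rho\,\omega(w,u)$ and $\rho^{-1}\omega(w,u)$.
\item[(P5)] Each alive arrow is $\rho^3$-thin for a set of $u$ of weight at
most $\rho^2/10$.
\item[(P6)] For $(w,u)\in N$, the alive arrows with word $w$ which are
$\rho^{11}$-thin for $u$ have measure at most $\rho^8\omega(w)$.
\item[(P7)] If $w$ is the word of an alive arrow, then
$\omega(N(w))\geq\rho^2$.
\end{list}
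\end{proposition}

\begin{proof}
Two $3$-walks starting in the same cell define a $6$-walk when we remove their
first $n$ letters and reverse one of them. Its law is at most $4m$. Apply
Proposition~\ref{prop:simple}(c) with $\delta=\rho^{201}/4$, and delete from
$\cP_0$ the cells in which the exceptional pairs have density greater than
$\rho^{200}/2$. They have measure at most $2\rho$. In a remaining cell as in
(P1), the non-exceptional pairs of simple walks with both far words in $\cZ$
have density at least $\rho^{200}/2$. Such pairs have total measure at most
$4K\omega(\cZ)^2$. So (P1) holds, and persists under further deletions.
Whenever we delete an arrow, we also delete its reverse.

Initially, let $N$ consist of the straight words with simple entries which
are carried by a set of triples of measure at most $\rho^{-1}\omega(w,u)$. The
simple triples with word outside $N$ have measure at most $p^6$. Now repeat
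the following round. Remove from $N$ the words violating (P4) or (P6). Delete
the arrows violating (P2), (P3) or (P5). Delete also all arrows with word $w$
if the alive ones have measure less than $p\,\omega(w)/10$. In the limit,
$N$ has stabilized, and so has the status of each arrow. Hence no rule applies
any more, by monotone convergence and Fatou's lemma.

Let us bound the losses. Clusters only decrease. Looking at each window at the
first time when the $u$-cluster has density less than $t$ in it, we see that
the arrows which are ever $t$-thin for $u$ have measure at most $nt$. So (P5)
costs at most $10n\rho$. The words removed because of (P6) have weight at most
$n\rho^3$, and they carry triples of measure at most $n\rho^2$. The words
removed because of (P4) carry alive triples of total measure at most $\rho$ at
the time of their removal. Hence the triples which are ever alive with word
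outside $N$ have measure at most $3p^6$, and (P3) costs at most $3p^3$. Each of
the two other rules costs at most $p/10$. Counting reverses, we lose less than
$p/2$.

Finally, each alive arrow with word $w$ has a proportion at least
$p^2/100-p^3$ of alive extensions with word in $N(w)$. By (P4),
$\omega(N(w))\geq\rho p^3/2000\geq\rho^2$.
\end{proof}

\section{Gluing two configurations} \label{Sgluing}

A \emph{face} is the closure of a component of the complement of $T$. A
\emph{patchwork} assigns a point of $X$ to each face, in such a way that the
points assigned to the faces around any vertex have the same label at this
vertex.

For an oriented edge $e$, let $T_e$ be the half-tree in front of it. Points
$x,y$ are \emph{$k$-linked} at $e$ if each of the two ways of assigning them to
the faces along $e$ extends to the faces meeting $T_e$, with the patchwork
condition satisfied at the vertices of $T_e$ at distance less than $k$ from
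the head of $e$. Any two points are $0$-linked. They are \emph{linked} if they
are $k$-linked for all $k$. By compactness, the condition can then be satisfied
on all of $T_e$.

\begin{proposition} \label{prop:junction}
Let $T_{e_1},\dots,T_{e_s}$ be disjoint half-trees strictly inside $T_{e_0}$,
listed in planar order from one side of $e_0$ to the other, and put
$e_{s+1}=e_0$. Suppose that $x_{i-1}$ and $x_i$ are $k$-linked at $e_i$ for
$1\leq i\leq s$. Suppose also that some labelling of $T$ agrees with $x_i$ on
the path joining $e_i$ to $e_{i+1}$, for $0\leq i\leq s$. Then the assignment
of $x_0$ to the first side of $e_0$ and of $x_s$ to the other extends as in
the definition of $(k+1)$-linked points.
\end{proposition}

\begin{proof}
Assign $x_i$ to all the faces lying between $e_i$ and $e_{i+1}$, and fill in
each $T_{e_i}$, $i\geq1$. Consider a vertex of $T_{e_0}$ outside these
half-trees. If it lies on none of the paths, all its faces receive the same
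point. Otherwise, a face around it receives $x_i$ only if it lies on the
$i$-th path.
\end{proof}

Arrows $(x,\alpha)$ and $(y,\alpha)$ with the same word are said to be
$k$-linked if $x$ and $y$ are $k$-linked at the edge of $\alpha$ going from
distance $L-n$ to distance $L-n+1$. Our aim is to show that alive arrows with
the same word are linked, outside a small set $B$. The next definitions record
how a set $B\subset\cP$ can obstruct the two junctions built in the proof of
Proposition~\ref{prop:linked}.

\begin{list}{\labelitemi}{\leftmargin=14pt}
\item $\cV$ is the set of $(w,u)\in N$ such that every alive triple with this
word has its first or last arrow in $B$. The set $B_u$ is the union of $B$ and
the alive arrows whose word $w$ satisfies $(w,u)\in\cV$.
\item $\cH_u$ is the union of the extreme $\rho^{11}$-thick cells for $u$ and
the windows in which $B_u$ has density at least $\rho^{11}/b$.
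\item $\cW$ is the set of $(w,u)\in N$ with
$m(\cP\cap\cH_u\cap[w])\geq\rho^8\omega(w)$.
\item $A$ is the set of words $w$ such that the alive triples with first word
$w$ and last arrow in $B$ have measure at least $\rho^8\omega(w)$.
\item $U$ is the set of alive arrows whose word is in $A$, or whose reverse
has a proportion at least $\rho$ of extensions forming an alive triple with
word in $\cW$.
\item A starting point of alive arrows is \emph{poor} if less than a tenth of
them lie outside $B$. It is \emph{lost} if less than a tenth of them end at
points which are not poor.
\item An alive arrow is \emph{usable} if it is not in $U$ and does not end at
a lost point.
\item An alive arrow with word $w$ is \emph{covered} if, for each side and
each $S\subset N(w)$ with $\omega(S)\geq\omega(N(w))/3$, some cell of its
sector lying strictly on that side contains a usable arrow whose word $w'$
satisfies $\omega(S\cap N(w'))\geq\rho^6$.
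\end{list}
Put $B_0=\emptyset$, and let $B_{k+1}$ be the set of reverses of the alive
arrows which are not covered for $B=B_k$. The usable arrows decrease when $B$
increases, so the sequence $B_k$ is increasing.

\begin{proposition} \label{prop:linked}
Any two arrows of $\cP\setminus B_k$ with the same word are $k$-linked.
\end{proposition}

\begin{proof}
Assume this for $k$, and take $B=B_k$. We first prove:
\begin{equation} \label{eq:most}
  \parbox{0.82\textwidth}{\itshape a usable arrow with word $w'$ is $k$-linked
  to all alive arrows with word $w'$, except for a set of measure at most
  $2\rho^8\omega(w')$.}
\end{equation}
Write its reverse as $(x,\alpha)$, with word $w$. As $x$ is not lost, the
alive extensions whose last arrow is outside $B$ have proportion at least
$(p/100)^2>p^3+\rho$. By (P3) and the definition of $U$, one of them has a word
$u$ with $(w,u)\in N\setminus\cW$. Let $\gamma,\gamma'\in F$ be its two steps.

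By (P6), outside a set of measure at most $2\rho^8\omega(w)$, an alive arrow
$(y,\alpha)$ with word $w$ is neither $\rho^{11}$-thin for $u$ nor in $\cH_u$.
Choose a side. By~\eqref{eq:sides}, its cell has a neighbour on this side in
which the $u$-cluster has density at least $\rho^{11}$, whereas $B_u$ has
smaller density. This gives an alive arrow $(y,\beta)\notin B$ whose word
$w''$ satisfies $(w'',u)\in N\setminus\cV$. So there is an alive triple with
word $(w'',u)$, based at some point $z$, whose first and last arrows are
outside $B$. By induction, $y$ and $z$ are $k$-linked near the end of $\beta$,
and $z$ and $x$ are $k$-linked near the end of $\gamma\gamma'$.

Each two of the three paths $\alpha$, $\beta$, $\gamma\gamma'$ receive their
labels from a common point among $x,y,z$, so these labels are consistent. By
straightness, $\gamma\gamma'$ lies outside the sector of $\alpha$ and $\beta$,
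and the edge at which $z$ and $x$ are linked points away from the identity.
Proposition~\ref{prop:junction} applies to $y,z,x$, with $e_0$ the edge of
$\alpha$ going from distance $n$ to distance $n-1$. It places $y$ on the side
of $\beta$. As this side was arbitrary, \eqref{eq:most} follows.

Now let $(x,\beta)$ be usable, with word $w'$. Say that it \emph{reaches}
$u\in N(w')$ if some alive triple with word $(w',u)$ has its first arrow
$k$-linked to $(x,\beta)$ and its last arrow outside $B$. By~\eqref{eq:most},
and since $w'\notin A$, the alive triples with first word $w'$ which fail one
of these conditions have measure at most $3\rho^8\omega(w')$. By (P4), the
elements of $N(w')$ which are not reached have weight at most
$3\rho^7<\rho^6$.

Finally, let $(x,\alpha)$ and $(x',\alpha)$ be covered arrows with the same
word $w$. The elements of $N(w)$ which are not reached by a usable arrow
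$(x,\beta)$, in a cell of the sector to the left of $\alpha$, have weight less
than $\omega(N(w))/3$. The same holds for $x'$ on the right. So some $u$ is
reached by both, through arrows $(x,\beta)$ and $(x',\beta')$, and triples
based at points $y$ and $y'$. The last arrows of these triples are $k$-linked
by induction. The overlap of $\beta$ and $\beta'$ is contained in $\alpha$,
and the extension overlaps $\alpha$, $\beta$ and $\beta'$ in the same segment.
So all the labels are consistent, and Proposition~\ref{prop:junction} applies
to $x,y,y',x'$. Exchanging $x$ and $x'$, we conclude that the reverses of
$(x,\alpha)$ and $(x',\alpha)$ are $(k+1)$-linked.
\end{proof}

The set $U$ may be larger than $B$. However, the absence of sticky sets
prevents it from concentrating in cells.

\begin{proposition} \label{prop:spread}
If $m(B)\leq\zeta$, then $U\subset U_1\cup U_2$, where
$m(U_1)\leq\rho^{60}\zeta$ and $U_2$ has density at most $\rho^{60}$ in every
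cell.
\end{proposition}

\begin{proof}
Clearly $\omega(A)\leq\rho^{-8}\zeta$. Apply (P1) to the far words whose
second entry is in $A$. The resulting cells have measure at most
$e^{o(n)}\zeta^2\leq\rho^{100}\zeta$. Let $g(y)$ be the proportion of $2$-walks
from $y$ which are alive and have their second word in $A$. By (P2),
$p\,g(y)/10$ is at most $\rho^{100}$ plus the proportion of those cells at $y$.
Therefore
\[
  \rho^8\omega(A)\leq\int_B g(y)\,dm(y,\gamma')\leq 20\rho^{100}\zeta/p ,
\]
and $\omega(A)\leq\rho^{90}\zeta$.

By (P4), $\omega(\cV)\leq2\zeta/\rho$. Using~\eqref{eq:markov}, we get
\[
  \sum_u\omega(u)\,m(\cH_u)\leq 2\eta+3bn\rho^{-12}\zeta\leq\rho^{-13}\zeta .
\]
Let $E_u$ be the set of arrows of $\cP\cap\cH_u$ whose word $w$ satisfies
$(w,u)\in\cW$. Then $c(E_u)\leq m(\cH_u)$ and
$w(E_u)\leq\rho^{-8}m(\cH_u)$. Let $\cW_1$ consist of the $(w,u)\in\cW$ such
that the truncation of $w$ is light for $E_u$, and put
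$\cW_2=\cW\setminus\cW_1$.

The arrows of $E_u$ with light truncation do not form a sticky set, so they
have measure at most $2\rho^{92}m(\cH_u)$. Hence
$\omega(\cW_1)\leq2\rho^{71}\zeta$. By (P4), the arrows whose reverse has a
proportion at least $\rho/2$ of extensions forming an alive triple with word
in $\cW_1$ have measure at most $4\rho^{69}\zeta$.

The truncations which are not light for $E_u$ have weight at most
$m(\cH_u)/\lambda$. So the $3$-walks corresponding to $\cW_2$ have their far
words in a set of weight at most $\rho^{-13}\zeta/\lambda$. The cells given by
(P1) for this set have measure at most $e^{o(n)}\eta^{3/4}\leq\rho^{100}\zeta$.

Let $U_1$ be the union of these cells, the arrows just considered for $\cW_1$,
and the arrows with word in $A$. The rest of $U$ has density at most
$2\rho^{99}$ in each cell.
\end{proof}

\begin{proposition} \label{prop:small}
For all $k$, we have $m(B_k)\leq\zeta$.
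\end{proposition}

\begin{proof}
We begin with a bound which holds for every $B$:
\begin{equation} \label{eq:few}
  \parbox{0.82\textwidth}{\itshape the usable arrows which are not covered
  have density at most $\rho^{-3}\eta$ in each sector.}
\end{equation}
Indeed, suppose that $s=\lceil6\rho^{-2}\rceil$ usable arrows, in distinct
cells of a sector, fail the covering condition on the same side. Their sets
$S$ have weight at least $\rho^2/3$ by (P7). Of any two of these arrows, one
lies on that side of the other, so their sets meet in weight less than
$\rho^6$. The union of the sets then has weight at least
$2-s^2\rho^6/2>1$, which is absurd.

Assume that $m(B_k)\leq\zeta$, and take $U_1,U_2$ for $B_k$. Let $Q_j$ and
$Z_j$ be the sets of poor and lost points for $B_j$. The volume $\vol$ of a
subset of $X$ is the measure of the alive arrows starting in it. Thus
$\vol(Q_k)\leq10\zeta/9$. We claim that $\vol(Z_k)\leq\zeta/3$.

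For $x\in Z_k$, let $j\geq1$ be the first index with $x\in Z_j$, and mark the
alive arrows from $Q_j$ to $x$. Marked arrows have measure at least
$\frac9{10}\vol(Z_k)$, and they are of three kinds.
\begin{list}{\labelitemi}{\leftmargin=14pt}
\item The arrow is not in $B_j$. From the time when a point becomes poor, less
than a tenth of its alive arrows remain outside $B$. These arrows have measure
at most $\vol(Q_k)/10\leq\zeta/9$.
\item The arrow starts in $Z_{j-1}$. It joins two points of $Z_k$, and its
reverse is not of this kind. These arrows have measure at most $\vol(Z_k)/2$.
\item The arrow is in $B_j$ and does not start in $Z_{j-1}$. For $B_{j-1}$,
its reverse is not covered, and is either usable or in $U$. In the latter case
it lies in $U_1\cup U_2$, by monotonicity. By~\eqref{eq:few} and (P2), these
arrows have measure at most $\vol(Z_k)/100+\rho^{60}\zeta$.
\end{list}
So $0.39\vol(Z_k)\leq\zeta/9+\rho^{60}\zeta$, and the claim follows.

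Let $D$ be the union of $U_1$ and the alive arrows ending in $Z_k$, so that
$m(D)\leq\zeta/2$. An alive arrow which is not covered for $B_k$ is in $D$,
usable, or in $U_2$. The usable ones are bounded by~\eqref{eq:few}. Consider
one in $U_2$, failing on some side with a set $S$. After discarding arrows of
measure at most $20\eta\rho^{-2}$, we may assume that its cell is an extreme
$\rho^3$-thick cell only for a set of $u$ of weight at most $\rho^2/10$. By
(P5) and (P7), this cell is $\rho^3$-thick and not extreme for a subset of $S$
of weight at least $\rho^2/10$.

By~\eqref{eq:sides}, there is a neighbour on the failing side in which
$\omega(S\cap N(w'))$, counted as zero for arrows which are not alive, has
mean at least $\rho^5/(10bn)\geq3\rho^6$. In this window, the alive arrows
with $\omega(S\cap N(w'))\geq\rho^6$ have density at least $2\rho^6$, and none
of them is usable. Hence $D$ has density at least $\rho^6$ there, and at least
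$\rho^6/b$ in a window containing our arrow. By~\eqref{eq:markov}, such
windows have measure at most $\rho^{-7}\zeta$. The part of $U_2$ inside them
has measure at most $\rho^{53}\zeta$. Altogether,
\[
  m(B_{k+1})\leq\zeta/2+\rho^{-3}\eta+20\eta\rho^{-2}+\rho^{53}\zeta\leq\zeta .
  \qedhere
\]
\end{proof}

Call a subset of $X$ a \emph{clique} at $e$ if any two of its points are
linked at $e$. We have obtained the gluing property announced in the
introduction:

\begin{theorem} \label{thm:gluing}
{\rm(a)} There are a set $P\subset X$ with $\mu(P)>0$ and distinct faces
$\Phi_-,\Phi_+$ such that, for all $x,x'\in P$, some patchwork assigns $x$ to
$\Phi_-$ and $x'$ to $\Phi_+$.

{\rm(b)} For each oriented edge $e$, countably many cliques at $e$ cover a set
of full measure.
\end{theorem}

\begin{proof}
The union of the sets $B_k$ and their reverses has measure at most
$2\zeta<m(\cP)$. So there are a word, with underlying path $\alpha$, and a set
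$P$ of positive measure such that the arrows $(x,\alpha)$, $x\in P$, have this
word, are alive, and lie outside this union. By Proposition~\ref{prop:linked},
$P$ is a clique at two edges of $\alpha$ pointing away from each other. Assign
$x$ to the faces on one side between these edges, assign $x'$ to those on the
other side, and fill in the two half-trees. This proves (a), with $\Phi_\pm$
any two disjoint faces on opposite sides.

Choose a countable $F$-invariant family of cliques, at arbitrary edges, whose
union has maximal measure. This measure is $1$, for otherwise we could apply
the above to the restriction of $\mu$ to the complement. Let $P'$ be a clique
of the family, at an edge $e'$. Take $f\in F$ with attracting end in $T_e$ and
repelling end outside $T_{e'}$. Then $f^kT_{e'}\subsetneq T_e$ for large $k$.
By Poincar\'e recurrence, almost every point of $P'$ belongs to
$P'\cdot f^{-k}$ for some such $k$. This set is a clique at $f^ke'$. If we
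partition it according to the labels along the path from $e$ to $f^ke'$, we
get cliques at $e$ by Proposition~\ref{prop:junction}.
\end{proof}

\section{Constructing an amenable leaf} \label{Sleaf}

Realize $\Gamma$ as a cocompact lattice in $PSL(2,\R)$, and identify it with
the orbit of a point $o\in\H$. Let $X$ be a subshift of finite type, with
$(x\cdot g)(g')=x(gg')$. For every sufficiently large $r$, a configuration
belongs to $X$ if it agrees with some element of $X$ on each disc of radius
$r$. A configuration fixed by a subgroup $\Lambda$ can be seen as a colouring
of the covering $\Lambda\backslash\H$ of $\Gamma\backslash\H$.

Let $F\subset\Gamma$ be a nonabelian finitely generated subgroup of infinite
index. The surface $F\backslash\H$ has a spine which is a bouquet of circles
based at the image of $o$. It lifts to a planar Cayley tree $T$ of $F$. Each
face covers a funnel, and so contains a half-plane. Let $d$ bound the
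diameters of the edges of $T$, and label $x\in X$ by its restriction to the
disc of radius $2r+d$ about $o$. In a patchwork, two faces which meet inside a
disc of radius $r$ receive configurations which agree on this disc. As discs
are connected, we obtain:
\begin{equation} \label{eq:patch}
  \parbox{0.82\textwidth}{\itshape a patchwork $(x_\Phi)$ defines an element
  of $X$ which agrees with $x_\Phi$ on every disc of radius $r$ meeting
  $\Phi$.}
\end{equation}

\begin{theorem} \label{thm:closing}
Let $\mu$ be an ergodic invariant probability measure on a subshift of finite
type $X$ over $\Gamma$. There are $z\in X$ and nonempty finite subsets $V_k$
of its orbit such that
\[
  \frac{|V_k\cdot g\,\triangle\,V_k|}{|V_k|}\longrightarrow0
  \quad\text{for all } g\in\Gamma,
  \qquad\text{and}\qquad
  \frac1{|V_k|}\sum_{x\in V_k}\delta_x\longrightarrow\mu .
\]
\end{theorem}

\begin{proof}
\emph{Typical configurations.} Fix one subgroup as above, and take $P$ and
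$\Phi_\pm$ from Theorem~\ref{thm:gluing}(a). Call $x$ \emph{typical} if, for
each half-plane $H$ and each sign, there is $g\in\Gamma$ with $x\cdot g\in P$
and $g(\H\setminus\Phi_\pm)\subset H$. Almost every $x$ is typical. Indeed,
countably many half-planes suffice, and $x\cdot g_0\in P$ for some $g_0$ by
ergodicity. Choose $\gamma\in\Gamma$ whose repelling and attracting points
lie in the open ideal arcs of a half-plane in $g_0\Phi_\pm$ and of $H$,
respectively. By Poincar\'e recurrence, $g=\gamma^jg_0$ almost surely works
for some large $j$.
\smallskip

\emph{Finite models.} Let $F$ be any subgroup as above, with any large $r$,
and let $R$ be a large integer. By Theorem~\ref{thm:gluing}(b), we can choose
finitely many cliques at each edge leaving the identity such that, with
probability at least $1-1/R$, a point belongs to a chosen clique at every such
edge. Call these points \emph{good}. The \emph{type} of $x$ consists of its
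label and the list of chosen cliques containing it. Reading types along $F$
sends $\mu$ to an invariant measure on a full shift over $F$.

We use the theorem of Bowen~\cite[Sections~3 and~4]{Bowen1}: an invariant
probability measure on a full shift over a finitely generated free group is a
weak limit of finitely supported invariant measures, which can be taken to
show only patterns of positive measure on a prescribed finite set. It gives a
finite Schreier graph $G$ of $F$ with a type at each vertex, such that the
distribution of types is within $1/R$ of that of $\mu$ in total variation, and
each pattern of types of radius $R$ has positive $\mu$-measure. Passing to a
finite cover, we may assume that $G$ has girth greater than $R$.

The boundaries of the faces of $T$ project to cycles of total length
$(b+1)|G|$ in $G$. Delete the vertices whose type is not good, and at most
$2(b+1)|G|/R$ further vertices, so as to meet any $R$ consecutive vertices of
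these cycles. The set $V$ of remaining vertices satisfies
$|V|\geq(1-O(1/R))|G|$, with a constant depending only on $F$.

Lift a component of the remaining graph to a subtree $T'\subset T$, with
covering group $\Lambda\subset F$. A face $\Phi$ meeting $T'$ does so in a
segment with fewer than $R$ vertices. Hence there is a typical $x_\Phi$ having
the prescribed types along this segment. If an edge $e$ leaves $T'$, the
configurations of the two faces along $e$ have the same good type at its
origin, so they are linked at $e$. We can therefore fill in $T_e$. The group
$\Lambda$ acts freely on these faces and edges, and we make all the choices
equivariantly. By~\eqref{eq:patch}, we obtain an admissible colouring of
$\Lambda\backslash\H$. Around each vertex of the component, its pattern of
radius $r$ is the prescribed one. Moreover, this surface contains embedded
half-planes, as far from the component as we wish, on which the colouring is
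that of a typical configuration.
\smallskip

\emph{From $F$ to $\Gamma$.} Let $\varphi:\Gamma\to\Z$ send a standard
generator $t$ to $1$ and the others to $0$. Given $k$, choose
$F\subset\ker\varphi$ containing $t^ist^{-i-\varphi(s)}$ for each generator
$s$ and $0\leq i<k$. Take $r$, and then $R$, large compared with these data.
We regard $V$ as a subset of the disjoint union of the sets
$\Lambda\backslash\Gamma$, one for each component, and put
\[
  V'_k=V\cup Vt\cup\dots\cup Vt^{k-1}.
\]
This union is disjoint, since $\Lambda\subset\ker\varphi$. The identity
$vt^is=v(t^ist^{-i-\varphi(s)})t^{i+\varphi(s)}$ shows that
$|V'_ks\setminus V'_k|\leq2|V'_k|/k$. As $\mu$ is $t$-invariant, the patterns
of radius $k$ seen from $V'_k$ have distribution within $1/k$ of that given by
$\mu$.
\smallskip

\emph{Connecting the models.} Let $Y_1,Y_2,\dots$ be the coloured surfaces
obtained for all $k$. In each of them, choose two disjoint half-planes coloured
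by typical configurations, at distance greater than $k$ from the corresponding
set $V'_k$ and its translates by the generators. By typicality, deep inside
the second half-plane of $Y_i$ there is a copy of $\H\setminus\Phi_-$, near
which the colouring is that of some $x\in P$. Deep inside the first half-plane
of $Y_{i+1}$ there is a copy of $\H\setminus\Phi_+$, near which it is that of
some $x'\in P$. Remove these two regions, and join the resulting boundary
lines by a copy of the band between $\Phi_-$ and $\Phi_+$, coloured by the
patchwork of Theorem~\ref{thm:gluing}(a). Doing this for all $i$, we get a
connected covering of $\Gamma\backslash\H$. Its colouring is admissible
by~\eqref{eq:patch}, and it lifts to some $z\in X$.

The uniform measures on the sets $V'_k$ project to finitely supported
probability measures $\nu_k$ on the orbit of $z$, with $\nu_k\to\mu$ and
$\|\nu_k\cdot s-\nu_k\|_1\to0$ for each generator $s$. Write $\nu_k$ as an
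average of the uniform measures on its superlevel sets $V''$. By the co-area
formula, the average of $|V''\cdot s\,\triangle\,V''|/|V''|$ is
$\|\nu_k\cdot s-\nu_k\|_1$. So any limit of these decompositions represents
$\mu$ as an average of invariant measures, and is concentrated at $\mu$ by
ergodicity. Suitable superlevel sets are the required $V_k$.
\end{proof}

Recall that a subgroup is \emph{co-amenable} if its coset space contains a
F{\o}lner sequence.

\begin{theorem} \label{thm:equiv}
For a subshift of finite type over $\Gamma$, conditions {\rm(i)}, {\rm(ii)}
and {\rm(iii)} of the introduction are equivalent.
\end{theorem}

\begin{proof}
If (i) holds, there is an ergodic invariant measure, and
Theorem~\ref{thm:closing} gives (iii). Averaging over a F{\o}lner sequence
gives the converse. Integration shows that (i) implies (ii). If (ii) holds,
the space of functions $\sum_s(f_s(x\cdot s)-f_s(x))$ misses the open cone of
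strictly positive continuous functions. The Hahn--Banach theorem then gives a
probability measure vanishing on this space, that is, an invariant one.
\end{proof}

\section*{Appendix A. Tilings by polygons}

Consider a finite set of compact hyperbolic polygons with coloured sides. Let
$\Omega$ be the compact space of edge-to-edge tilings of $\H$ by isometric
copies of them with matching colours. A complete hyperbolic surface is
\emph{amenable} if it contains compact sets of positive area for which the
ratio of the area of the $1$-neighbourhood to the area of the set tends to
$1$. To pass from subshifts to tilings, we use the discretization and
perturbation idea of~\cite{Bowen2}.

\begin{theorem} \label{thm:tiles}
The space $\Omega$ carries a $PSL(2,\R)$-invariant probability measure if and
only if the polygons tile an amenable complete orientable hyperbolic surface.
\end{theorem}

\begin{proof}
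The unit tangent bundle of a tiled surface maps equivariantly to $\Omega$, and
its Liouville measure is invariant. If the surface is amenable, normalized
restrictions of this measure accumulate on an invariant measure on $\Omega$.

Conversely, fix a $\Gamma$-invariant geodesic triangulation of $\H$ with vertex
set $\Gamma o$, and let $d$ bound the diameters of its triangles and of the
tiles. Let $O$ be a small neighbourhood of the identity in $PSL(2,\R)$. There
are finitely many patches of a given radius up to isometry. So there is a
finite Borel partition of $\Omega$, with representatives $\tau_i$, such that
each tiling of the $i$-th part coincides on $B(o,30d)$ with $\phi\tau_i$ for
some $\phi\in O$. Let $x_\tau(g)$ be the part containing $g^{-1}\tau$, and
$\phi_\tau(g)$ a corresponding isometry. The configurations which agree with
some $x_\tau$ on each disc $B(go,10d)$ form a subshift of finite type with an
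invariant measure. By Theorem~\ref{thm:equiv}, it contains a configuration $z$
with co-amenable stabilizer $\Lambda$.

When $go$ and $g'o$ are at distance at most $10d$, put
\[
  c(g,g')=\phi_\tau(g)^{-1}g^{-1}g'\phi_\tau(g'),
\]
where $x_\tau$ agrees with $z$ at $g$ and $g'$. This isometry is close to
$g^{-1}g'$, and $c(g,g')\tau_{z(g')}$ coincides with $\tau_{z(g)}$ on
$B(o,15d)$. It does not depend on $\tau$ if $O$ is small. Indeed, two choices
send a tile containing $o$ to overlapping, hence equal, tiles, and a polygon
has no nontrivial symmetry near the identity. It follows that
$c(g,g')c(g',g'')=c(g,g'')$ whenever the three terms are defined. As $\H$ is
simply connected, there is a map $D:\Gamma\to PSL(2,\R)$ with
$D(g)^{-1}D(g')=c(g,g')$ for adjacent vertices. The same then holds for
vertices at distance at most $8d$, since they are joined by an edge path in
$B(go,9d)$.

Send $go$ to $D(g)o$ and extend to the triangles by barycentric coordinates in
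the hyperboloid model. For small $O$, this gives a locally $2$-bi-Lipschitz
local homeomorphism $f$ of $\H$. By completeness, $f$ is a covering, and hence
a $2$-bi-Lipschitz homeomorphism. The discs $B(D(g)o,2d)$ cover $\H$, and two
of them meet only if the corresponding vertices are at distance at most $8d$.
So the restrictions of the tilings $D(g)\tau_{z(g)}$ to these discs fit
together into a tiling of $\H$.

Since $c$ is $\Lambda$-invariant, there is a homomorphism
$\psi:\Lambda\to PSL(2,\R)$ with $D(\gamma g)=\psi(\gamma)D(g)$. Its image
preserves the tiling, and $f\circ\gamma=\psi(\gamma)\circ f$. The tiled
surface $\psi(\Lambda)\backslash\H$ is thus bi-Lipschitz to
$\Lambda\backslash\H$. The images of the unions of fundamental domains indexed
by a F{\o}lner sequence in $\Lambda\backslash\Gamma$ show that it is amenable.
\end{proof}

\end{document}
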